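\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\da}{{\downarrow}}
\newcommand{\Lod}{\mathrm{Lod}_\infty}
\newcommand{\Li}{\mathrm{L}_\infty}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title{Minimal Models of Loday Infinity Algebras:\\ Levi Subalgebras, Symmetric Quasi-Inverses, Stem Cohomology}
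\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We sharpen the minimal model and quasi-inverse theorems of Ammar and Poncin. The minimal model of a Loday infinity algebra can be chosen so that a given semisimple subalgebra of the cohomology, acting locally finitely, acts strictly. No other finite-dimensional Lie algebra has this property, and the Lie infinity analogue is false. We then characterize, by a cohomological condition, the Lie infinity algebras for which Loday infinity morphisms and quasi-inverses can be replaced by Lie infinity ones. For graded Lie algebras and for rational homotopy types, the condition is the vanishing of one linear map, which extends the classical Koszul map. It holds for algebras with positive weights. It can fail for simply connected spaces: we exhibit two of them with different Betti numbers and isomorphic Loday infinity minimal models. When the Koszul map vanishes, we also compute the stem cohomology, and the Loday cohomology with arbitrary coefficients, from Chevalley--Eilenberg cohomology.
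\end{abstract}

\section{Introduction}

Loday (or Leibniz) algebras are Lie algebras without antisymmetry. Ammar and Poncin \cite{AP} described their strongly homotopy version, $\Lod$ algebras, by codifferentials of a tensor coalgebra. They proved that a $\Lod$ algebra is the direct sum of a minimal and a contractible one, and that a $\Lod$ quasi-isomorphism has a quasi-inverse. They also noted that $\Li$ algebras form a subcategory, and that their ``stem'' differential restricts to the Chevalley--Eilenberg differential. The two theorems are now known for every Koszul operad \cite[Section 10.4]{LV}. Homotopies between $\Lod$ morphisms were studied in \cite{KPQ}, and the rational homotopy theory of Loday algebras in \cite{Liv}.\medskip

The general theory leaves aside the fact that two $\Li$ algebras usually have many more $\Lod$ morphisms than $\Li$ morphisms between them. This raises two questions. How much further can the additional morphisms simplify a minimal model? And when are they superfluous, so that quasi-inverses can be taken in the $\Li$ category and the $\Lod$ minimal model determines the $\Li$ one?

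For the parallel inclusion of commutative into associative algebras, Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}, extending Saleh's theorem on formality \cite{Sal}, proved that distinct quasi-isomorphism types always remain distinct. One well-known example shows that this cannot hold here. The Cartan $3$-cocycle is a Loday coboundary, so the string Lie $2$-algebra is $\Lod$ isomorphic to a graded Lie algebra; compare \cite{Roy}. We know of no earlier general result on either question.\medskip

We answer both by conditions that are necessary and sufficient. The second answer also yields a computation of the stem cohomology. Section 2 fixes the notation.\medskip

In Section 3 we prove a Levi--Malcev form of the minimal model theorem (Theorem \ref{Levi}). Given a semisimple subalgebra $\s$ of the cohomology that acts locally finitely, all structure maps of arity at least $3$ can be made $\s$-equivariant and zero when their first argument lies in $\s$. This normal form is unique up to an isomorphism of the same kind. The case $\s=0$ is the theorem of \cite{AP}, and semisimplicity cannot be weakened. The main input is the vanishing theorem of Ntolo, Pirashvili and Feldvoss--Wagemann \cite{Nt,Pi,FW}.\medskip

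Section 4 attaches to an $\Li$ algebra a linear map $\kappa$, the Koszul map. For a Lie algebra $\g$ it is the connecting map of Pirashvili's exact sequence \cite{Pi}, and it vanishes exactly when all the maps $H_k(\g,\g)\to H_{k+1}(\g)$ are onto. We call an $\Li$ algebra quasi-homogeneous if its structure is homogeneous for some positive grading. This class contains all graded Lie algebras and all minimal models of Lie $m$-algebras and of simply connected spaces. For such an algebra with $\kappa=0$, we split the Loday complex into the Chevalley--Eilenberg complex and a tensor complex (Theorem \ref{Split}).\medskip

Section 5 contains the main result (Theorem \ref{Descent}). For an arbitrary $\Li$ algebra $V$, the $\Lod$ morphisms from $V$ to $\Li$ algebras can be replaced by $\Li$ morphisms if and only if Chevalley--Eilenberg cohomology, in arity at least $2$ and with arbitrary coefficients, injects into Loday cohomology. The same condition governs the existence of $\Li$ quasi-inverses. In the quasi-homogeneous case it reduces to $\kappa=0$.\medskip

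In Section 6 we deduce that algebras with positive weights are determined by their $\Lod$ type, and we find when Loday formality implies Lie formality for algebras with cohomology in non-negative or in non-positive degrees. One might hope that the string algebra is an accident of semisimplicity and that simply connected spaces behave as in \cite{CPRW}. Theorem \ref{Counter} disproves this.\medskip

Section 7 computes the stem and Loday cohomologies when $\kappa=0$ (Theorem \ref{Coho}). The closest earlier results are Pirashvili's spectral sequence \cite{Pi,FW}, Lodder's structure theorem for certain abelian extensions of semisimple Lie algebras \cite{Lodd}, Cornulier's vanishing theorem for the Koszul map on $H_3$ \cite{Cor}, and Menet's recent splitting of $HL^2$ for graph Lie algebras \cite{Men}. In characteristic $0$ we obtain a splitting in all degrees, with all coefficients, for every positively graded Lie algebra.

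\section{Loday infinity and Lie infinity algebras}

The ground field $\K$ has characteristic $0$. As in \cite{AP}, graded means $\Z^n$-graded, with Koszul sign $(-1)^{\la a,b\ra}$, and differentials have degree $e_1=(1,0,\ldots,0)$. The symbol $\pm$ denotes a Koszul sign, and $\Hom$ is the direct sum of the spaces of homogeneous maps. We reserve the word \emph{weight} for auxiliary gradings. No finiteness is assumed unless it is stated.

For a graded space $V$, let $W=\da V$, so that $W^\alpha=V^{\alpha+e_1}$. Let $T=T(W)$ and $S=S(W)$ be the unital tensor and symmetric algebras, $T^+$ and $S^+$ their augmentation ideals, and $p:T\to S$ the projection. Both are cocommutative Hopf algebras in which $W$ is primitive. We write $\Delta t=\sum t'\ot t''$ for the coproduct and $*$ for convolution. Coalgebra morphisms preserve units and counits.

A map $c:T^+\to W$ and a degree $0$ map $f:T^+\to W'$ extend to $\hat c:T\to T$ and $F:T\to T(W')$ by $\hat c(1)=0$, $F(1)=1$ and
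\begin{equation}\label{rec}
\hat c(tw)=\hat c(t)\,w+\sum\pm\, t'\,c(t''w),\qquad F(tw)=\sum F(t')\,f(t''w)\qquad(t\in T,\ w\in W).
\end{equation}
These are recursive forms of the formulas in \cite[Section 3]{AP} for the coderivations and cohomomorphisms of the dual Leibniz coalgebra $T^+$. The reduced part of $\Delta$ is the symmetrization of the dual Leibniz coproduct, so $\hat c$ and $F$ are also a coderivation and a morphism for $\Delta$. The \emph{stem bracket} is the commutator of the $\hat c$. The restriction of $c$ to $W^{\ot k}$ is its component $c_k$ of \emph{arity} $k$.

A \emph{$\Lod$ structure} is a map $q:T^+\to W$ of degree $e_1$ such that $Q=\hat q$ has square zero. It corresponds to the structure maps $\pi_k={\uparrow}\circ q_k\circ\da^{\ot k}$ on $V$. A \emph{$\Lod$ morphism} is a map $f$ with $FQ=Q'F$, or equivalently $fQ=q'F$. It is a quasi-isomorphism if $f_1$ is one, and it is invertible if $f_1$ is bijective. The algebra is \emph{minimal} if $q_1=0$, \emph{abelian} if $q=q_1$, and \emph{contractible} if it is abelian and acyclic. A morphism to a direct sum is a pair of morphisms to the summands.

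We speak of \emph{$\Li$} structures and morphisms when $q$ and $f$ factor through $p$. They then induce the usual codifferentials and morphisms of $S$, which we denote by the same letters.

We use the two theorems of \cite[Sections 5 and 6]{AP}: every $\Lod$ algebra is isomorphic to the direct sum of a minimal and a contractible one, and every quasi-isomorphism has a \emph{quasi-inverse}, that is, a morphism inducing the inverse map in cohomology. Both also hold in the $\Li$ category \cite{Kon}.

\begin{lem}\label{cofree}
If $V'$ is an $\Li$ algebra, then $f\mapsto pF$ is a bijection from the $\Lod$ morphisms $V\to V'$ to the differential graded (dg) coalgebra morphisms $T(W)\to S(W')$.
\end{lem}

\begin{proof}
Since $S(W')$ is cofree, each coalgebra morphism $T(W)\to S(W')$ equals $pF$ for exactly one $f$, namely its corestriction. It commutes with the differentials if and only if $fQ=q'F$.
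\end{proof}

A \emph{module} over an $\Li$ algebra $V$ is a graded space $M$ with a degree $e_1$ map $\alpha:S\to\End(M)$ such that $\alpha Q+\alpha*\alpha=0$. The last condition says that
\[
Dc=\alpha*c-(-1)^{\la c,e_1\ra}cQ
\]
is a differential on the \emph{Chevalley--Eilenberg complex} $C(V,M)=\Hom(S,M)$. The same formula, with $\alpha p$ in place of $\alpha$, defines the \emph{Loday complex} $CL(V,M)=\Hom(T,M)$, which contains $C(V,M)$. Their cohomologies are $H(V,M)$ and $HL(V,M)$. We write $C_{\ge k}$ and $CL_{\ge k}$ for the subcomplexes of cochains that vanish on words of length less than $k$.

The adjoint module is $M=W$ with $\alpha(x)(w)=q(xw)$. In this case $Dc$ is the corestriction of $[Q,\hat c]$. Thus $CL_{\ge1}(V,W)$ is the stem complex of \cite[Section 7.3]{AP}, and $C_{\ge1}(V,W)$ is its Nijenhuis--Richardson subcomplex.

\section{Minimal model theorem with a Levi subalgebra}

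Let $H$ be a graded Loday algebra with bracket $\pi_2$, and let $\s\subset H^0$ be a Lie subalgebra. It acts on $H$ by $x\mapsto\pi_2(x,-)$. The action is \emph{locally finite} if $H$ is a sum of finite-dimensional submodules, which is automatic if every $H^\alpha$ is finite-dimensional.

\begin{defi}
A multilinear map on $H$ is \emph{horizontal} if it vanishes whenever its first argument lies in $\s$. A minimal $\Lod$ structure $(0,\pi_2,\pi_3,\ldots)$ on $H$ is \emph{adapted} to $\s$ if $\pi_k$ is horizontal for all $k\ge3$.
\end{defi}

\begin{theo}\label{Levi}
Let $V$ be a $\Lod$ algebra with cohomology $H$, and let $\s\subset H^0$ be a finite-dimensional semisimple Lie subalgebra whose action on $H$ is locally finite.
\begin{enumerate}
\item The algebra $V$ is isomorphic, by a map inducing the identity of $H$, to the direct sum of a contractible algebra and a minimal algebra $(H,\pi)$ adapted to $\s$. All the $\pi_k$ are then $\s$-equivariant.
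\item Two such structures on $H$ are related by an isomorphism $f$ such that $f_1=\id$ and the $f_k$, $k\ge2$, are horizontal and $\s$-equivariant.
\end{enumerate}
Conversely, for every finite-dimensional Lie algebra $\s$ that is not semisimple, Item 1 fails for some finite-dimensional $V$ with $H^0=\s$.
\end{theo}

For a left $\s$-module $N$, the Loday coboundary of $a:\s^{\ot j}\to N$ is
\[
\delta a(x_1,\ldots,x_{j+1})=\sum_i(-1)^{i-1}x_i\cdot a(\ldots,\widehat{x_i},\ldots)+\sum_{i<l}(-1)^i a(\ldots,\widehat{x_i},\ldots,[x_i,x_l],\ldots),
\]
with the bracket in the place of $x_l$. We use the following vanishing theorem \cite{Nt,Pi}, \cite[Section 4]{FW}. \emph{Let $\s$ be finite-dimensional and semisimple. Then $\delta$ has no cohomology in degrees $j\ge1$ if $N$ is finite-dimensional, and the Loday cohomology of $\s$ with coefficients in a finite-dimensional Loday bimodule vanishes in degrees $j\ge2$.} As $\s$ is finite-dimensional, both statements extend to directed unions and to products of such coefficients.

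In this section $W=\da H$, and we identify a cochain $c$ with the operator $\hat c$ on $T$. For $x\in\s$, let $\ell_x$ be left multiplication by $\da x$ on $T$. Formula (\ref{rec}) gives, for $c$ of arity $k$,
\[
[\ell_x,c]=\pm\, c(\da x,-)\quad(k\ge2),\qquad [\ell_x,c]=\pm\,\ell_{{\uparrow}c(\da x)}\quad(k=1),
\]
where $\ell_v$ is left multiplication by $\da v$. In particular $\theta_x=[\ell_x,q_2]$ is the action of $x$ on $T$. On operators we put $\p=[q_2,-]$, $\iota_x=[\ell_x,-]$ and $\mathcal L_x=[\theta_x,-]$. Then
\begin{equation}\label{cartan}
\iota_x\p+\p\iota_x=\mathcal L_x,\qquad [\mathcal L_x,\iota_y]=\iota_{[x,y]}.
\end{equation}
A cochain is horizontal if and only if all the $\iota_x$ kill it. A minimal structure is adapted if and only if $[\ell_x,Q]=\theta_x$ for all $x\in\s$.

\begin{lem}\label{horiz}
Let $c$ be a homogeneous cochain of arity $k\ge2$ such that $\p c$ is horizontal. Then $c-\p b$ is horizontal for some $b$ of arity $k-1$.
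\end{lem}

\begin{proof}
Say that a cochain has property $P_j$ if it vanishes whenever its first $j$ arguments lie in $\s$. Subtracting coboundaries does not change $\p c$, and we use them to reach $P_k,P_{k-1},\ldots,P_1$ in turn.

On arguments from $\s$, the operator $\p$ is up to sign the Loday coboundary with coefficients in the bimodule $H$ \cite[Section 7.1]{AP}. This bimodule is a directed union of finite-dimensional ones: if $N$ is a finite-dimensional left submodule, the Loday identity shows that $N+\pi_2(N,\s)$ is a sub-bimodule. The restriction of $c$ to $\s^{\ot k}$ is a cocycle, hence a coboundary. So we may assume $P_k$.

Now suppose that $c$ has $P_{j+1}$, where $1\le j\le k-1$. Then
\[
\bar c(x_1,\ldots,x_j)=\iota_{x_j}\cdots\iota_{x_1}c
\]
lies in the $\s$-module $N$ of horizontal cochains of arity $k-j$ and of a fixed degree. By Weyl's theorem, $(W/\da\s)\ot W^{\ot(k-j-1)}$ is a direct sum of finite-dimensional homogeneous modules. Hence $N$ is a product of locally finite modules. Moving $\p$, and then each $\mathcal L_x$, to the left by means of (\ref{cartan}), we find
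\begin{equation}\label{lead}
\iota_{x_{j+1}}\cdots\iota_{x_1}\p c=\delta\bar c(x_1,\ldots,x_{j+1}).
\end{equation}
The left side is zero, so $\bar c=\delta\bar b$ for some $\bar b:\s^{\ot(j-1)}\to N$. Choose $b$ of arity $k-1$ with $\iota_{x_{j-1}}\cdots\iota_{x_1}b=\bar b(x_1,\ldots,x_{j-1})$. It has $P_j$, and (\ref{lead}) applied to $b$ shows that $c-\p b$ has $P_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Levi}]
1. By \cite{AP} we may assume that $V=H$ is minimal. Suppose that $q_3,\ldots,q_{k-1}$ are horizontal, where $k\ge3$. The arity $k+1$ part of $[Q,Q]=0$ expresses $\p q_k$ through brackets of these cochains. Since $\iota_x$ is a derivation, $\p q_k$ is horizontal. Take $b$ of degree $0$ and arity $k-1$ such that $q_k-\p b$ is horizontal. Conjugating $Q$ by $e^{b}$ keeps $q_2,\ldots,q_{k-1}$ and replaces $q_k$ by $q_k-\p b$. As $e^b$ is the identity on words of length less than $k-1$, the composite of these isomorphisms converges. In the limit $\theta_x=[\ell_x,Q]$, so $\theta_x$ commutes with $Q$.

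2. Composing inclusions and projections gives an isomorphism $F$ from $Q$ to $Q'$ with $f_1=\id$. Suppose that $f_2=\cdots=f_{k-1}=0$, where $k\ge2$. Then $q_j=q'_j$ for $j\le k$, and $\p f_k=q_{k+1}-q'_{k+1}$ is horizontal. Write $f_k=h+\p b$ with $h$ horizontal. Since $\p h$ is horizontal too, (\ref{cartan}) shows that $h$ commutes with all $\ell_x$ and $\theta_x$. Replace $Q'$ by $e^{-h}Q'e^{h}$, which is again adapted, and $F$ by $e^{-h}Fe^{-[Q,b]}$. This makes $f_k$ zero. The infinite product of the $e^{-h}$ conjugates $Q'$ into $Q$ and commutes with all $\ell_x$ and $\theta_x$, as required.

For the converse, we first find a finite-dimensional $\s$-module $N$ and a $2$-cocycle $a$ for $\delta$ that is not a coboundary. If $\s$ has a nonzero character $\chi$, take $N=\K$ and $a=\chi\ot\chi$, which is not antisymmetric. Otherwise $\s$ is perfect. Zusmanovich \cite{Zus} proved that if $H^2(\s,N)=0$ for all finite-dimensional $N$, then $\s$ is the direct sum of a semisimple algebra and an algebra of dimension at most one. So there is a nontrivial antisymmetric $2$-cocycle $a$. It stays nontrivial for $\delta$, because the $1$-cochains are the same.

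Let $V=\s\oplus N\oplus\K u$, in degrees $0$, $e_1$ and $2e_1$. For $x,y\in\s$ and $v\in N$ put
\[
\pi_2(x,y)=[x,y],\qquad\pi_2(x,v)=x\cdot v,\qquad\pi_3(x,y,u)=a(x,y),
\]
and let all other operations vanish. The $\Lod$ identities can be nontrivial only when all arguments but the last lie in $\s$. There they are the Jacobi identity, the module identity and $\delta a=0$. If Item 1 held, $q_3-\p b$ would be horizontal for some $b$ of arity $2$. Evaluating on $(x,y,u)$ would make $a$ the coboundary of $x\mapsto\pm b(x,u)$.
\end{proof}

\begin{rem}
In the $\Li$ category, Item 1 fails for every semisimple $\s\ne0$. The string algebra $\s\oplus\K$, whose $\pi_3$ is the Cartan cocycle, has no $\Li$ minimal model with $\pi_3=0$.
\end{rem}

\section{Koszul map and splitting of the tensor coalgebra}

From now on $V$ is an $\Li$ algebra. Put $\Omega=S\ot W$, let $\mu:\Omega\to S^+$ be multiplication, and set
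\[
d_\Omega=Q\ot1+(1\ot q\mu)(\Delta\ot1),\qquad \varpi:T^+\to\Omega,\quad\varpi(tw)=p(t)\ot w.
\]
The map $\varpi$ is onto, $\mu\varpi=p$, and (\ref{rec}) gives $\varpi Q=d_\Omega\varpi$. Hence $d_\Omega^2=0$ and $\mu$ is a chain map. Let $R=\ker\mu$, and identify $W$ with the subcomplex $1\ot W$ of $\Omega$.

\begin{defi}
The \emph{Koszul map} $\kappa:H(S^+/W)\to H(R)$ is the connecting map of the exact sequence
\begin{equation}\label{ses}
0\to R\to\Omega/W\to S^+/W\to0 .
\end{equation}
\end{defi}

For a Lie algebra $\g$, the complex $\Omega$ computes $H_*(\g,\g)$, and $R$ is up to a shift the complex $CR$ of \cite{Pi}. The first component of $\kappa$ that can be nonzero is, up to a scalar, the reduced Koszul map $H_3(\g)\to(S^2\g)_\g$ studied in \cite{Cor}.

For $\xi\in C(V,W)$, let $\eta_\xi=(1\ot\xi)\Delta:S\to\Omega$. Then $\bar\xi=\mu\eta_\xi$ is the coderivation of $S$ with corestriction $\xi$, and $D\xi=q\bar\xi-(-1)^{\la\xi,e_1\ra}\xi Q$. Coassociativity and the coderivation rule give
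\[
d_\Omega\eta_\xi=(Q\ot\xi+1\ot q\bar\xi)\Delta,\qquad \eta_\xi Q=\big((-1)^{\la\xi,e_1\ra}Q\ot\xi+1\ot\xi Q\big)\Delta,
\]
and therefore
\begin{equation}\label{cap}
d_\Omega\eta_\xi-(-1)^{\la\xi,e_1\ra}\eta_\xi Q=\eta_{D\xi}.
\end{equation}

The next statement is the usual Euler homotopy argument. It extends Cornulier's theorem on $H_3$ \cite{Cor}; see \cite{KNWY} for a similar use of weights on free loop spaces.

\begin{prop}\label{Euler}
If $W$ has an auxiliary $\Z$-grading that is preserved by $q$, then $\kappa$ vanishes in all nonzero weights.
\end{prop}

\begin{proof}
Let $\xi$ be the cochain of arity $1$ that multiplies the elements of weight $j$ by $j$. Then $D\xi=0$, so $\eta_\xi$ induces a chain map $S^+/W\to\Omega/W$. In weight $j\ne0$, the map $\eta_\xi/j$ splits (\ref{ses}).
\end{proof}

\begin{defi}
The algebra $V$ is \emph{quasi-homogeneous} if $W$ is a direct sum of graded subspaces $W_{(j)}$, $j\ge1$, such that $q$ shifts the resulting weights by a fixed integer $j_0$. It has \emph{positive weights} if this is possible with $j_0=0$.
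\end{defi}

\begin{ex}\label{qh}
An algebra with a single nonzero structure map, for instance a graded Lie algebra, is quasi-homogeneous with $W=W_{(1)}$. For $n=1$, so is every algebra concentrated in degrees $\le0$ or in degrees $\ge2$: take as weight the absolute value of the degree in $W$. This covers Lie $m$-algebras and minimal models of nilpotent spaces of finite type.
\end{ex}

\begin{theo}\label{Split}
Let $V$ be quasi-homogeneous with $\kappa=0$. Give $T(R)$ the differential induced by that of $R$, and let $\varepsilon$ be its counit. There is an isomorphism of dg coalgebras
\[
\Phi:T(W)\longrightarrow T(R)\ot S(W)
\]
such that $(\varepsilon\ot1)\Phi=p$ and $\Phi(w)=1\ot w$ for $w\in W$.
\end{theo}

The construction is dual to taking iterated integrals of $1$-forms chosen in a complement of the exact forms. For $Q=0$ it is a formal version of Chen's description of algebras of iterated integrals \cite{Chen}; see also \cite[Section 4]{Kap}. The role of $\kappa=0$ is to provide a complement that is stable under the differential.

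\begin{proof}
An exact sequence of complexes of vector spaces splits when its connecting map is zero. So there is a chain map $r:\Omega\to R$ with $r|_R=\id$ and $r(W)=0$. The differentials are homogeneous for the weight, so we may replace $r$ by its weight-preserving component.

The chain map $r\varpi:T^+\to R$ is a $\Lod$ morphism to the abelian algebra with desuspension $R$. Its extension $G:T\to T(R)$ is therefore a dg coalgebra morphism. Since $T$ is cocommutative, so is $\Phi=(G\ot p)\Delta$. Clearly $(\varepsilon\ot1)\Phi=p$ and $\Phi(w)=1\ot w$.

It remains to see that $\Phi$ is bijective. Let $Y=T(R)\ot S$, and let
\[
Y^+=\big(T(R)\ot S^+\big)\oplus\big(T^+(R)\ot1\big)
\]
be its part of positive weight. By (\ref{rec}) we have $\Phi(tw)=m(\Phi(t)\ot w)$, where $m:Y\ot W\to Y^+$ is given by
\[
m(y\ot x\ot w)=y\ot xw+\sum\pm\, y\,r(x'\ot w)\ot x''.
\]
Identify $Y\ot W$ with $T(R)\ot\Omega$, and write $m=m_0+m_1$, where $m_1$ collects the terms of the sum with $x''\in S^+$. Then
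\[
m_0(y\ot\omega)=y\ot\mu(\omega)+y\,r(\omega)\ot1 .
\]
This map is bijective because $(\mu,r):\Omega\to S^+\oplus R$ is. The operator $m_0^{-1}m_1$ preserves the weight and sends $R^{\ot k}\ot\Omega$ into $R^{\ot(k+1)}\ot\Omega$. Since weights are positive, it is nilpotent in each weight. Hence $m$ is bijective. As $T^+=T\ot W$, induction on the weight shows that $\Phi$ is bijective.
\end{proof}

\section{Descent theorem and symmetric quasi-inverses}

\begin{defi}
An $\Li$ algebra $V$ has the \emph{descent property} if, for every $\Lod$ morphism from $V$ to an $\Li$ algebra $V'$, some $\Li$ morphism $V\to V'$ induces the same map in cohomology.
\end{defi}

If $V$ has this property, every $\Li$ algebra that is $\Lod$ quasi-isomorphic to $V$ is $\Li$ quasi-isomorphic to $V$. The property is invariant under $\Li$ quasi-isomorphisms, and so is Condition (ii) below. There is thus no loss in assuming that $V$ is minimal.

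\begin{theo}\label{Descent}
For a minimal $\Li$ algebra $V$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $V$ has the descent property.
\item[(ii)] For every abelian algebra $A$ and every $\Li$ algebra $V'$, each $\Lod$ quasi-isomorphism $V'\to V\oplus A$ has a quasi-inverse that is an $\Li$ morphism.
\item[(iii)] There is a dg coalgebra morphism $\sigma:S\to T$ with $p\sigma=\id$ and $\sigma|_W=\id$.
\item[(iv)] For every module $M$, the inclusion $C_{\ge2}(V,M)\subset CL_{\ge2}(V,M)$ is injective in cohomology.
\end{enumerate}
If $V$ is quasi-homogeneous, they are also equivalent to each of the following.
\begin{enumerate}
\item[(v)] Condition (ii) holds when $\dim A=1$.
\item[(vi)] Condition (iv) holds for the trivial module $M=\K$.
\item[(vii)] $\kappa=0$.
\end{enumerate}
\end{theo}

The proof needs two lemmas. Let $L\subset T$ be the space of primitive elements, which is the free Lie algebra on $W$. Write $L=W\oplus\Gamma$ with $\Gamma=L\cap\ker p$, and let $U\subset T$ be the subalgebra generated by $\Gamma$. We use the Poincar\'e--Birkhoff--Witt theorem, which holds for our signs by \cite{Sch}. It shows that symmetrization gives coalgebra isomorphisms $S(L)\cong T$ and $S(\Gamma)\cong U$, and a coalgebra section $\sigma_0:S\to T$ of $p$. It also shows that $u\ot x\mapsto u\,\sigma_0(x)$ is a coalgebra isomorphism $U\ot S\cong T$. In particular
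\begin{equation}\label{hopfker}
U=\{t\in T:\ (1\ot p)\Delta t=t\ot1\}.
\end{equation}
For ordinary Loday algebras, the subcomplex $L$ is due to Pirashvili \cite{Pi2}, and its $\Li$ structure and a Leibniz rule like the one below appear in \cite{Pow}; see also \cite{Mos}.

Let $E$ be a connected cocommutative dg coalgebra, and let $\p$ now denote the differential of the convolution algebra $\Hom(E,T)$. Inverses and exponentials in this algebra refer to $*$. If $b:E\to\Gamma$ has degree $0$ and $b(1)=0$, then $\exp b$ is a coalgebra morphism $E\to U$.

\begin{lem}\label{bundle}
\begin{enumerate}
\item We have $Q(ut)=Q(u)t\pm uQ(t)$ for $u\in U$ and $t\in T$. Hence $\p(a*b)=\p a*b\pm a*\p b$ whenever $a$ takes values in $U$.
\item The spaces $\Gamma$ and $U$ are subcomplexes, and there is a chain map $e:U\to\Gamma$ with $e|_\Gamma=\id$.
\item If $\varphi,\psi:E\to T$ are coalgebra morphisms with $p\varphi=p\psi$, then $h=\varphi*\psi^{-1}$ takes values in $U$. If $\varphi$ and $\psi$ are chain maps, so is $h$.
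\end{enumerate}
\end{lem}

\begin{proof}
Since $q$ factors through $p$, Equations (\ref{rec}) and (\ref{hopfker}) give
\[
Q(utw)=Q(ut)\,w\pm u\sum\pm\,t'q(t''w).
\]
Item 1 follows by induction on the length of $t$. The coderivation $Q$ preserves $L$ and $\ker p$, hence $\Gamma$, and it acts on $U$ as a derivation. So $S(\Gamma)\cong U$ is an isomorphism of complexes, and the projection onto $\Gamma$ gives $e$.

In Item 3, cocommutativity makes $h$ a coalgebra morphism, and $ph$ is the convolution unit. So $h$ takes values in $U$ by (\ref{hopfker}). If $\p\varphi=\p\psi=0$, then $\varphi=h*\psi$ gives $\p h*\psi=0$, whence $\p h=0$.
\end{proof}

Let $\Theta\in C_{\ge2}(V,\K)$ be a homogeneous cocycle. View it as a degree $e_1$ map to a line $\K z$, with $z$ of suitable degree. Let $V_\Theta$ be the $\Li$ algebra with desuspension $W\oplus\K z$ whose structure map is $q+\Theta$ on $S(W)$ and zero on words containing $z$. Replacing $\Theta$ by $0$ gives the direct sum $V_0$ of $V$ and an abelian line.

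\begin{lem}\label{ext}
\begin{enumerate}
\item If $\Theta p$ is a coboundary in $CL_{\ge2}(V,\K)$, there is a $\Lod$ isomorphism $V_\Theta\to V_0$ with first component $\id$.
\item If there is an $\Li$ isomorphism $V_0\to V_\Theta$ with first component $\id$, then $\Theta$ is a coboundary in $C_{\ge2}(V,\K)$.
\item Suppose that $W$ vanishes in the degree of $z$. If $V_0$ and $V_\Theta$ are $\Li$ isomorphic, then $\Theta$ is a coboundary in $C(V,\K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Theta p=\lambda Q$ with $\lambda\in CL_{\ge2}(V,\K)$, and extend $\lambda$ by zero on words containing $z$. The projection $V_\Theta\to V$ is a morphism. If $z^*$ is the coordinate of $z$, then $z^*-\lambda$ vanishes on the image of the codifferential of $V_\Theta$, so it is a morphism to the abelian line. This pair proves Item 1.

An $\Li$ morphism $V_0\to V_\Theta$ restricts on $V$ to a pair consisting of an $\Li$ endomorphism $F$ of $V$ and a map $\psi:S^+\to\K z$ with $\psi Q=\Theta F$. In Items 2 and 3 the map $F$ is invertible, so $\Theta=\psi F^{-1}Q$. In Item 2, moreover, $\psi F^{-1}$ vanishes on $W$.
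\end{proof}

\begin{proof}[Proof of Theorem \ref{Descent}]
\emph{(iii) implies (i), (ii) and (iv).} If $f:V\to V'$ is a $\Lod$ morphism, then $pF\sigma:S(W)\to S(W')$ is an $\Li$ morphism with first component $f_1$. This gives (i), and it does not use minimality.

By (\ref{rec}), concatenation $T(W)\ot T(\da A)\to T(W\oplus\da A)$ is a dg coalgebra morphism. So $x\ot y\mapsto\sigma(x)\sigma_0(y)$ is a section as in (iii) for $V\oplus A$, and $V\oplus A$ has the descent property. Applying this to a $\Lod$ quasi-inverse gives (ii). Finally, $c\mapsto c\sigma$ is a chain retraction of $CL_{\ge2}(V,M)$ onto $C_{\ge2}(V,M)$, which gives (iv).\medskip

\emph{Each of (i) and (ii) implies (iii).} Transporting $Q$ along $S(L)\cong T$ defines an $\Li$ algebra $\tilde V$ with desuspension $L$. Its underlying complex is $W\oplus\Gamma$, with zero differential on $W$. We first construct a dg coalgebra morphism $J:S\to T$ such that
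\begin{equation}\label{almost}
J(w)-w\in Q(\Gamma)\qquad(w\in W).
\end{equation}
By Lemma \ref{cofree}, the identity $T\to S(L)$ is a $\Lod$ morphism $V\to\tilde V$ whose first component is the inclusion $W\subset L$. Under (i), descent of this morphism gives $J$.

Assume (ii) instead. The map $p:S(L)\cong T\to S$ is an $\Li$ morphism $\tilde V\to V$. Let $P:T(L)\to T$ be its extension (\ref{rec}), and let $p_L:T(L)\to S(L)\cong T$ be the projection. Both are dg coalgebra morphisms, and $pP=p\,p_L$. By Lemma \ref{bundle}, $e\circ(p_L*P^{-1})$ is a chain map $T(L)\to\Gamma$. On $L$ it is the projection onto $\Gamma$. Together with $P$, it defines a $\Lod$ isomorphism $\tilde V\to V\oplus A$ with first component $\id$, where $A$ is the abelian algebra with desuspension $\Gamma$. An $\Li$ quasi-inverse, restricted to $V$, gives $J$.

Now use (\ref{almost}) to choose $\beta:W\to\Gamma$ of degree $-e_1$ with $J(w)-w=Q\beta(w)$, and extend $\beta$ by zero to $S$. By Lemma \ref{bundle}, $J'=\exp(-\p\beta)*J$ is a dg coalgebra morphism. Since $q_1=0$, it fixes $W$. Hence $pJ'$ is an automorphism of $S$ that fixes $W$. Its inverse for composition, followed by $J'$, is the required $\sigma$.\medskip

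\emph{(iv) implies (iii).} Call a coalgebra morphism $\sigma:S\to T$ a \emph{section} if $p\sigma=\id$ and $\sigma|_W=\id$; an example is $\sigma_0$. Given a section, put $\tau=\p\sigma*\sigma^{-1}$. Since $\p\sigma$ is a coderivation along $\sigma$, the values of $\tau$ are primitive. As $p\tau=0$, they lie in $\Gamma$. Moreover $\tau$ vanishes on $\K\oplus W$, and applying $\p$ to $\p\sigma=\tau*\sigma$ gives $\p\tau=\tau*\tau$. It follows that
\[
Dx=\p x+(-1)^{\la x,e_1\ra}x*\tau
\]
has square zero on $\Hom(S,U)$. This is the differential of a module structure on $M=U$, with $\alpha(1)=Q$ and $\alpha(s)(u)=\pm u\,\tau(s)$ for $s\in S^+$. We have $\p(x*\sigma)=Dx*\sigma$, and $D1=\tau$ for the convolution unit $1$.

By Lemma \ref{bundle}, $\id_T=h*(\sigma p)$ with $h\in CL(V,U)$. Since $\id_T$ is a chain map, $Dh=0$. Also $h=1$ on $\K\oplus W$. Thus $\tau p=D(1-h)$ is a coboundary in $CL_{\ge2}(V,U)$. By (iv), $\tau=-Dy$ for some $y\in C_{\ge2}(V,U)$ of degree $0$. In other words, $(1+y)*\sigma$ is a chain map.

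We turn this chain map into a section by the successive gauge corrections of \cite[Section 1]{CPRW}. Let $\mathcal F^k$ be the ideal of maps $S\to U$ that vanish on words of length less than $k$. Suppose that $\sigma$ is a section, that $y\in\mathcal F^2$, that $(1+y)*\sigma$ is a chain map, and that $\tau$ and $b=ey$ lie in $\mathcal F^k$. We have just obtained this for $k=2$. The equation $\p y+\tau+y*\tau=0$ shows that $\p y+\tau\in\mathcal F^{k+1}$. Applying $e$ gives $\p b+\tau\in\mathcal F^{k+1}$. Put
\[
\sigma'=\exp(b)*\sigma,\qquad 1+y'=(1+y)*\exp(-b).
\]
Then $\sigma'$ is a section and $(1+y')*\sigma'=(1+y)*\sigma$. Modulo $\mathcal F^{k+1}$ we have $\tau'\equiv\p b+\tau\equiv0$ and $ey'\equiv ey-b=0$. So the hypothesis holds for $k+1$. As $\sigma'$ and $\sigma$ agree on words of length less than $k$, these sections converge. The limit has $\tau=0$, so it is a chain map.\medskip

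\emph{The remaining conditions.} Clearly (ii) implies (v). Items 1 and 2 of Lemma \ref{ext} show that (v) implies (vi), since $V_\Theta$ and $V_0$ are minimal. By duality, (vi) says that $H(T^+/W)\to H(S^+/W)$ is onto. This map factors through $H(\Omega/W)$, so (vi) implies (vii). If $V$ is quasi-homogeneous and $\kappa=0$, Theorem \ref{Split} gives (iii), with $\sigma(x)=\Phi^{-1}(1\ot x)$.
\end{proof}

\begin{rem}
The summand $A$ cannot be omitted from (ii). A semisimple Lie algebra has $\kappa\ne0$, but it satisfies (ii) for $A=0$, because its cohomology is concentrated in degree $0$.

The proof shows that (v), (vi) and (vii) are necessary for descent for every $V$. We do not know whether they are sufficient without quasi-homogeneity. In that generality, the criterion we have proved is (iv).
\end{rem}

\section{Formality and rational homotopy types}

\subsection{Positive weights and formality}

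Proposition \ref{Euler} and Theorem \ref{Descent} immediately give the following.

\begin{cor}\label{posw}
A minimal $\Li$ algebra with positive weights has the descent property. Hence two $\Li$ algebras, one of which has a minimal model with positive weights, are $\Li$ quasi-isomorphic if and only if they are $\Lod$ quasi-isomorphic.
\end{cor}

This applies to simply connected formal or coformal spaces of finite type, and to simply connected smooth complex varieties; see \cite[Section 2]{KNWY} for a discussion of spaces with positive weights.

In the rest of this section $n=1$. An $\Li$ algebra is \emph{Lie formal} (resp.\ \emph{Loday formal}) if it is $\Li$ (resp.\ $\Lod$) quasi-isomorphic to its cohomology, viewed as a graded Lie algebra.

\begin{cor}\label{formal}
For a Lie algebra $\g$, the following are equivalent.
\begin{enumerate}
\item The Koszul map of $\g$ vanishes.
\item Every Loday formal $\Li$ algebra with $H^0=\g$ and $H^i=0$ for $i>0$ is Lie formal.
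\item Every Loday formal $\Li$ algebra with $H^0=\g$ and $H^i=0$ for $i<0$ is Lie formal.
\end{enumerate}
\end{cor}

\begin{proof}
Let $H$ be a graded Lie algebra as in Item 2 or 3, and use the degree in $H$ as a weight. The weight zero part of (\ref{ses}) is the same sequence for $\g$. So Item 1 and Proposition \ref{Euler} show that the Koszul map of $H$ vanishes. Then $H$ has the descent property, which gives Items 2 and 3.

If Item 1 fails, so does Condition (vi). There is then a cocycle $\Theta$ on $\g$, of some arity $k\ge3$, that is not a Chevalley--Eilenberg coboundary but satisfies $\Theta p=\lambda Q$. By Lemma \ref{ext}, $\g_\Theta$ is Loday formal and not Lie formal. It lives in degrees $0$ and $2-k$, so Item 2 fails.

For Item 3, let $V=\g\oplus\K u$ with $u$ central of degree $2k$, and let $u^*$ be the coordinate of $\da u$. The cocycle $\Theta'=\Theta*u^*$ is not a Chevalley--Eilenberg coboundary, by the K\"unneth formula. It is the Loday coboundary of $\pm\lambda*u^*$. Lemma \ref{ext} applies to $V_{\Theta'}$, which lives in degrees $0$, $k+1$ and $2k$.
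\end{proof}

Item 1 holds if $\g$ is abelian. By Proposition \ref{Euler}, it holds more generally if $\g$ has a non-negative grading whose weight zero part is abelian. It fails for every finite-dimensional $\g$ that is not solvable, because of the Cartan class of a Levi factor. It also fails for the $12$-dimensional nilpotent algebra of \cite{Cor}.

\subsection{Simply connected counterexample}

Let $\K=\Q$. The graded dual of $S$ turns minimal $\Li$ algebras of finite type in negative degrees into minimal Sullivan algebras of simply connected spaces, and conversely \cite{FHT}.

\begin{theo}\label{Counter}
There are two simply connected, rationally elliptic spaces with different rational Betti numbers whose minimal $\Li$ models, both of dimension $7$, are $\Lod$ isomorphic.
\end{theo}

\begin{proof}
We start from an algebra of Arkowitz and Lupton \cite[Section 5]{AL}. Let $B$ be the free graded commutative algebra on $x_1,x_2,y_1,y_2,y_3,y_4$, of degrees $8,10,33,35,37,119$, with $dx_i=0$ and
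\begin{gather*}
dy_1=x_1^3x_2,\qquad dy_2=x_1^2x_2^2,\qquad dy_3=x_1x_2^3,\qquad dy_4=\rho+x_1^{15}+x_2^{12},\\
\rho=x_1^4\,(x_2^2\,y_1y_2-x_1x_2\,y_1y_3+x_1^2\,y_2y_3).
\end{gather*}
The polynomials $x_1^3x_2$ and $x_1^{15}+x_2^{12}$ have no common complex zero except the origin. By Halperin's theorems \cite[Sections 32 and 38]{FHT}, $H(B)$ is therefore finite-dimensional and satisfies Poincar\'e duality, with top degree $33+35+37+119-7-9=208$. Let $\Theta$ represent a generator of $H^{208}(B)$, and let $V$ be the $\Li$ algebra with $C(V,\Q)=B$.\medskip

\emph{Every degree $0$ derivation $\xi$ of $B$ that commutes with $d$ kills $[\Theta]$.} For degree reasons, $\xi x_1=ax_1$ and $\xi x_2=bx_2$, and $y_1,y_2,y_3$ are eigenvectors. Their eigenvalues must be $3a+b$, $2a+2b$ and $a+3b$. Since $\Q[x_1,x_2]$ vanishes in degree $14$, we have $\xi y_4=cy_4+\sum_{i\le3}P_iy_i$ with $P_i\in\Q[x_1,x_2]$. The equation $\xi dy_4=d\xi y_4$ reads
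\[
(9a+5b)\rho+15a\,x_1^{15}+12b\,x_2^{12}=c\,(\rho+x_1^{15}+x_2^{12})+\sum_{i\le3}P_i\,dy_i .
\]
The last sum lies in $x_1x_2\Q[x_1,x_2]$. Hence $c=9a+5b=15a=12b$, which forces $a=b=c=0$. So $\xi^2=0$, and $\xi$ acts by zero on the line $H^{208}(B)$.\medskip

\emph{The cocycle $\Theta p$ is a Loday coboundary.} Let $\gamma\in S$ be a cycle of degree $-208$ with $\Theta(\gamma)=1$. By (\ref{cap}), $\xi\mapsto\eta_\xi(\gamma)$ is a chain map $C(V,W)\to\Omega$. The filtration of $W$ by degree is a finite filtration by submodules with trivial quotients. On each quotient, our map is the cap product with $\gamma$. By Poincar\'e duality it is thus a quasi-isomorphism.

Consequently, every cycle of degree $-208$ in $\Omega$ is homologous to some $\eta_\xi(\gamma)$, where $\xi$ is a cocycle of degree $0$. The transpose of $\bar\xi$ is a derivation of $B$ that commutes with $d$, so
\[
\Theta\mu\,\eta_\xi(\gamma)=\Theta(\bar\xi\gamma)=0 .
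\]
Hence $\Theta\mu$ vanishes on all cycles, and $\Theta\mu=\lambda_0d_\Omega$ for some $\lambda_0$ of degree $207$. We get $\Theta p=\lambda Q$ with $\lambda=\lambda_0\varpi$. Both $\Theta$ and $\lambda$ vanish on $\Q\oplus W$ for degree reasons.\medskip

By Lemma \ref{ext}, $V_\Theta$ and $V_0$ are $\Lod$ isomorphic. Their Sullivan algebras are $B\ot\Lambda(z^*)$, where $z^*$ has degree $207$, with $dz^*=\Theta$ and $dz^*=0$ respectively. Both are minimal, simply connected and elliptic. Since $H^{207}(B)\cong H^1(B)^*=0$, the Gysin sequence shows that the Betti number in degree $207$ is $0$ for the first and $1$ for the second.
\end{proof}

By rectification \cite[Section 11.4]{LV}, the Quillen models of these two spaces are connected by quasi-isomorphisms of dg Loday algebras.

\section{Stem and Loday cohomologies}

\begin{theo}\label{Coho}
Let $V$ be a quasi-homogeneous $\Li$ algebra with $\kappa=0$, for instance one with positive weights. Then $H(R)$ is given by the exact sequence
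\begin{equation}\label{HR}
0\to H(R)\to H(\Omega)\to H(S^+)\to0,
\end{equation}
and for every module $M$ we have
\[
HL(V,M)\cong H(V,M)\oplus\Hom\big(T^+(H(R)),H(V,M)\big),
\]
where the first summand is included by the natural map. Likewise, the stem cohomology of $V$ is the direct sum of its Nijenhuis--Richardson cohomology and $\Hom\big(T^+(H(R)),H(V,W)\big)$.

Conversely, if $V$ is a graded Lie algebra and $H(V,\K)\to HL(V,\K)$ is injective, then $\kappa=0$.
\end{theo}

\begin{proof}
The retraction $r$ in the proof of Theorem \ref{Split} gives (\ref{HR}). Under $\Phi$, the map $\alpha p$ becomes $\varepsilon\ot\alpha$. So $\Phi$ induces an isomorphism of complexes
\[
CL(V,M)\cong\Hom\big(T(R),C(V,M)\big)=C(V,M)\oplus\Hom\big(T^+(R),C(V,M)\big).
\]
The cochains that vanish on $1$ correspond to $C_{\ge1}(V,M)$ together with the second summand. The K\"unneth formula over a field now gives both decompositions.

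For the converse, injectivity means that $H(T^+)\to H(S^+)$ is onto, so $\kappa$ vanishes on the image of $H(S^+)$. The differential lowers the length of words by one, so this image contains all classes of length at least $3$. On classes of length $2$, $\kappa$ takes values in the length $1$ part of $R$, which is zero.
\end{proof}

Theorem \ref{Split} and the direct part of Theorem \ref{Coho} use only that $Q$ has odd degree. They therefore apply to the graded Lie algebras of even arity considered in \cite[Section 7.3]{AP} as well.

\begin{cor}\label{series}
Let $\g$ be a finite-dimensional Lie algebra with $\kappa=0$, for instance a positively graded one. For a finite-dimensional $\g$-module $M$, viewed as a symmetric bimodule, put $P_M(t)=\sum_k\dim H^k(\g,M)\,t^k$. Then
\[
\sum_{k\ge0}\dim HL^k(\g,M)\,t^k=\frac{P_M(t)}{P_\K(t)-t\,P_{\g^*}(t)}.
\]
\end{cor}

\begin{proof}
Grade all complexes by length. The homology of $\Omega$ in length $k+1$ is $H_k(\g,\g)$, which is dual to $H^k(\g,\g^*)$. By (\ref{HR}), the Poincar\'e series of $H(R)$ is $P_R=tP_{\g^*}-P_\K+1$. Theorem \ref{Coho} gives the series $P_M/(1-P_R)$.
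\end{proof}

\begin{ex}
For the three-dimensional Heisenberg algebra,
\[
P_\K=1+2t+2t^2+t^3,\qquad P_\g=1+4t+5t^2+2t^3,\qquad P_{\g^*}=2+5t+4t^2+t^3 .
\]
The Loday cohomologies with trivial and with adjoint coefficients have the series
\[
\frac{1+t+t^2}{1-t-2t^2-t^3}=1+2t+5t^2+10t^3+\cdots,\qquad
\frac{1+3t+2t^2}{1-t-2t^2-t^3}=1+4t+8t^2+17t^3+\cdots .
\]
The coefficients of $t^2$ agree with the formulas of \cite{Men} for the graph with one edge.
\end{ex}

\end{document}
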